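# Removing the spin-flip floor of trapped-ion memories refreshed by one global pulse

Claude

*Autonomous unpublished manuscript*

## Abstract

A qubit in a dephasing-limited ion trap can be refreshed by teleporting it between two repetition codes with one global phase gate. Seis, Brown, Sørensen and Goodwin found that this lowers the error rate by up to two orders of magnitude, a limit set by spin flips during the gate. We remove that limit while keeping one uniform pulse per teleportation. When each ion of the code is replaced by a small GHZ cluster and the pulse is weakened, a flip causes only a small rotation, which the majority vote corrects. With the error rates of the original proposal, and including noisy cluster preparation, we prove improvement factors of at least $4\times10^3$, $4\times10^4$ and $4\times10^5$ for 420, 868 and 2040 code ions. We also determine the best scaling of any such memory. For flip and dephasing probabilities $p_X\le p_Z$, no choice of code, size or decoder gives an error per cycle below $\exp(-C/\sqrt{p_Xp_Z})$. Explicit protocols with noisy operations attain this exponent up to a constant factor, both at fixed $p_Z$ and whenever $p_X$ is at least a fixed power of $p_Z$.

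## I. Introduction

Field-sensitive ion qubits dephase $10^4$ to $10^7$ times faster than they flip. This makes simple codes attractive for storing idle qubits in processors and repeater nodes. Seis, Brown, Sørensen and Goodwin [1] proposed a particularly economical scheme. One pulse on the centre-of-mass mode entangles an old repetition code with a fresh one, and a majority vote on the old code completes a teleportation.

The scheme is limited by Raman scattering. One flip anywhere in the crystal can destroy the qubit, so the error per cycle is of first order in the flip probability. The improvement over a bare ion peaks near 100 and then falls as ions are added. Correcting the flipped ion afterwards is not enough, because a flip during a global pulse also rotates every other ion through a large unknown angle.

Several ingredients of a remedy are known. Shor's code [2] and its Bacon–Shor relatives suit biased noise when addressed two-qubit gates are available [3,4]. Grimsmo, Combes and Baragiola [5] showed that oscillator codes with widely spaced excitation numbers can be teleported by a weak cross-Kerr gate, which turns a lost photon into a small rotation. We borrow this mechanism. Circuit noise and ancilla preparation for those codes are studied in Refs. [6,7]. Codes and recovery operations for collectively controlled spins appear in Refs. [8–11], the closest being the spin cat codes of Franke and Gangloff [11]. Grossman *et al.* [12] analyse scattering during multiqubit ion gates and find threshold behaviour when the couplings are programmed to be sparse.

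Here we keep the couplings uniform and prove three results. The first is a finite-size error bound for a protocol that tolerates flips at any moment of the pulse. The second is a construction whose error falls faster than every power of the flip probability, even when it starts from product states. The third is a matching lower bound for all codes, with no assumption of permutation symmetry. We know of no earlier achievability proof or lower bound of this kind for a noisy uniform pulse.

Section II describes the available operations and Sec. III gives the protocol. Section IV states the results and Sec. V concludes. The proofs are in Appendices A–E.

## II. Experimental setup

We consider a segmented trap in which crystals can be split, transported and merged. The ions in a zone can be initialised, rotated together and measured. Beyond the apparatus of Ref. [1], we assume more zones, rotations that act on one zone at a time, and ion-resolved fluorescence. Helper ions are used to prepare fresh registers, but they never interact with the stored qubit.

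### A. The global pulse

Let $W$ count the ions in state $|1\rangle$ in a crystal of $N$ ions. One phase-space loop of the centre-of-mass mode gives, up to a known collective $Z$ rotation,

$$U_\chi=\exp(i\chi W^2/2). \tag{1}$$

The sign of $\chi$ follows that of the detuning. Reference [1] uses $\chi=\pi$. At fixed laser intensity the duration is proportional to $\sqrt{N|\chi|}$, so the mean number of flips per ion is

$$p_X=p_0\sqrt{N|\chi|/2\pi}, \tag{2}$$

where $p_0$ is the value for a two-ion gate.

We describe flips by jumps $\sigma_j^\pm$ with equal rates, so their times are Poissonian and independent of the state. Let $\Delta(t)$ be the net change of weight up to time $t$ in a pulse of length $\tau$. Appendix A shows that the pulse then acts as

$$F\,U_\chi\,e^{i\chi\bar\Delta W},\qquad 
\bar\Delta=\frac1\tau\int_0^\tau\Delta(t)\Big(1-\cos\frac{2\pi t}{\tau}\Big)dt, \tag{3}$$

where $F$ is the product of the jump operators. Each flip therefore rotates the other ions by at most $|\chi|$.

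### B. One-pulse memories

We call a protocol a *one-pulse memory* if each cycle has the following form. A fresh register is prepared without contact with the stored qubit. It is coupled to the old register by a single pulse $U_\chi$. The old register is then measured completely, and the motional state is discarded. Any code, any operation within a register and any classical processing are allowed. The protocol of Ref. [1] and all protocols below are of this type.

## III. Protocol

A register consists of $n$ clusters of $g$ ions, with $n$ odd and $n\ge g/2$. Its logical states are those of Shor's code,

$$|\overline{\pm}\rangle=\Big(\frac{|0^g\rangle\pm|1^g\rangle}{\sqrt2}\Big)^{\otimes n}. \tag{4}$$

If $K$ counts the clusters in $|1^g\rangle$, then $W=gK$ and $\overline Z=(-1)^K$. To *rotate a cluster by $\phi$* means to multiply $|1^g\rangle$ by $e^{i\phi}$.

We number successive registers $r=1,2,\dots$, although two sets of ions used alternately suffice. Pulse $r$ acts on registers $r$ and $r+1$ with $\chi=(-1)^r\pi/g^2$. Register 0 is empty.

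### The protocol program

1. Encode the qubit in register 1 and apply pulse 0 to it.

For $r=1,2,\dots$, repeat the next three steps with period $T$.

2. Prepare register $r+1$ in $|\overline+\rangle$, as described in Appendix C.
3. Merge registers $r$ and $r+1$, apply pulse $r$, and separate them.
4. Measure every ion of register $r$ in the $X$ basis. The product of the outcomes in a cluster is its *vote*. Set $m_r=0$ if most votes are $+1$, and $m_r=1$ otherwise.

To read out at register $M$:

5. Perform steps 3 and 4 with register $M+1$ empty, and report $m_M\oplus m_{M-2}\oplus\cdots$. This gives the input value of $\overline Z$ for even $M$ and of $\overline X$ for odd $M$.

Each register takes part in two pulses of opposite sign, so its interaction with itself cancels. Each of its unflipped clusters is left rotated by

$$\phi_r=(-1)^r\pi\,(K_{r+1}-K_{r-1})+\theta_r,\qquad |\theta_r|\le\pi d/g, \tag{5}$$

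where $d$ is the number of flips in registers $r-1$, $r$ and $r+1$. The first term is the logical controlled-phase gate needed for teleportation. The second leaves the votes biased the right way whenever $d<g/2$. The flips never have to be located, and they leave the memory when their register is measured.

## IV. Noise analysis

### A. Noise model

For explicit estimates we use the error rates of Ref. [1], with time in units of the dephasing time. An idle ion has a phase error with probability $(1-e^{-t})/2$ and flips at rate $1/2\eta$, where $\eta$ is the noise bias. The errors per ion in each operation are:

- $5\times10^{-4}$ for preparation, and the same for detection;
- $10^{-4}$ for a rotation;
- Eq. (2) with $p_0=10^{-5}$, both for Raman flips and for Rayleigh phase errors;
- a phase error of $10^{-4}N$ from area noise in a pulse $U_\pi$.

Our teleportation pulse acts as $U_{\pm\pi}$ on $2n$ cluster qubits, so its area error is $2n\times10^{-4}$ per cluster. As in Ref. [1], errors are independent and the durations of operations are neglected.

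For scaling laws we use a *two-parameter model* with $0<p_X\le p_Z\le1/4$. Every operation or waiting step gives each ion a phase error with probability $p_Z$. Every pulse or waiting step also gives it a mean of $p_X$ flips. The basis change used to make a cluster may cause any Pauli error, with total probability $p_Z$ per ion. We write

$$\Lambda=1/\sqrt{p_Xp_Z}.$$

### B. Figure of merit

Let register 1 hold a perfectly encoded, uniformly random eigenstate of $\overline X$ or of $\overline Z$. The basis is announced only after $L$ teleportations, and the memory must then report the eigenvalue. Let $Q(L)=Q_X+Q_Z$ be the sum of the two error probabilities. We define the error per cycle and the error rate by

$$P=\sup_L\frac{Q(L)}{L+2},\qquad \Gamma=P/T.$$

A bare ion has error rate $1/2$, so the improvement factor is $1/2\Gamma$, as in Ref. [1].

Small errors in both bases guarantee quantum storage. By Ref. [13], the root fidelity $F_e$ of recoverable entanglement obeys $\arccos F_e\le\arccos(1-Q_X)+\arccos(1-Q_Z)$, so $1-F_e=O(Q)$.

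### C. Error rate of the teleportation protocol

Clusters are prepared independently. We describe their quality by four numbers $\rho,\nu,v,s$.

1. A cluster is *defective* with probability at most $\rho$. Otherwise it lies in the span of $|0^g\rangle$ and $|1^g\rangle$ at some moment of its preparation. Its number of later flips is bounded by an integer called its *damage*.
2. The damage equals $k$ with probability at most $(\nu/n)^k/k!$.
3. A cluster that is neither defective nor damaged is *intact*. After a rotation by $\theta$ with $|\theta|\le\pi/2$, an intact cluster has mean vote at least $v\cos\theta-s$, where $v<1$.

**Theorem 1.** Let $x_d=\max\{0,\,v\cos(\pi d/g)-s\}$ for $d<g/2$, and $x_d=0$ otherwise. The protocol of Sec. III satisfies

$$P\le 2n\rho+\sum_{d\ge0}\frac{\nu^d}{d!}\Big(2+\frac1{1-x_d}\Big)^d B_d, \tag{6}$$

where $B_d=1$ if $x_d=0$, and otherwise

$$B_d=\min\Big\{1,\ \frac{(1-x_d^2)^{(n+1)/2}}{x_d\sqrt{2\pi(n-d)}}\Big\}.$$

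The proof is in Appendix B. The term of first order in the flip number $\nu$ now carries a factor that is exponentially small in $n$.

### D. Performance

Appendix C derives the four parameters from the error rates of Ref. [1]. Table I gives the resulting bounds. They are evaluations of Eq. (6) and involve no simulation.

| $g$ | $n$ | Code ions $2gn$ | $v$ | $\nu$ | $P$ at most | Improvement at least |
|---|---|---|---|---|---|---|
| 10 | 21 | 420 | 0.852 | 0.0171 | $1.2\times10^{-6}$ | $4\times10^3$ |
| 14 | 31 | 868 | 0.797 | 0.0362 | $1.2\times10^{-7}$ | $4\times10^4$ |
| 20 | 51 | 2040 | 0.718 | 0.090 | $1.2\times10^{-8}$ | $4\times10^5$ |

*Table I. Guaranteed performance for $T=0.01$ and every $\eta\ge10^4$. All rows use $s=10^{-3}$ and $\rho=5\times10^{-13}$. Helper ions are not counted.*

The best factor found in Ref. [1], over all code sizes, is about $10^2$. At $\eta=10^4$ the last two rows also lie below the flip rate of a bare ion, which a repetition code against dephasing cannot achieve. If clusters must wait a full extra period before use, halving $T$ restores the same bound on $P$ and halves the improvement.

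The table inherits the idealisations of the error model, and these matter more in large crystals. Transport errors, heating and spectator modes are omitted, and leakage is counted as a flip. Spatially correlated field noise is not corrected. A coherent relative miscalibration $\epsilon$ of both pulses, which the model replaces by independent errors, would add up to $\pi|\epsilon|(n+d/g)$ to $|\theta_r|$.

### E. Optimal balancing of the two channels

We now ask how small $P$ can be for any one-pulse memory. The next two theorems use the two-parameter model, with positive constants $c$ and $C$.

**Theorem 2.** There are one-pulse memories, with all operations noisy, that achieve the following.

(a) $P\le Ce^{-c/\sqrt{p_X}}$ for all $p_X\le p_Z\le1/4$. This protocol uses $O(p_X^{-3/2})$ ions, product states, five layers of uniform pulses per cycle, and only the number of bright ions in each zone.

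(b) $P\le Ce^{-c\Lambda}$ whenever $p_Z^\kappa\le p_X\le p_Z$, for any fixed $\kappa\ge1$. The constants and the number of layers depend only on $\kappa$.

**Theorem 3.** Every one-pulse memory satisfies

$$Q(L)\ge\tfrac15\big[1-(1-\zeta)^L\big],\qquad \zeta=e^{-C\Lambda}, \tag{7}$$

with an absolute constant $C$, even if everything except the teleportation pulse is noiseless. In particular $P\ge\zeta/15$. The same bounds hold with $\zeta=\exp[-C(1+N|\chi|/p_Z)]$.

The proofs are in Appendices D and E. The geometric mean has a simple origin. Dephasing blurs the collective phase of a register by about $\sqrt{p_Z/N}$, while flips blur its weight by about $\sqrt{Np_X}$. Changing $N$ trades one against the other but leaves the product fixed.

The exponent is also determined under the scattering law (2). Fix $p_Z$, let scattering be the only source of flips, and consider pulses with $p_X\le p_Z$. As $p_0\to0$, the optimal error per cycle is

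$$P=\exp\big[-\Theta(p_0^{-2/5})\big], \tag{8}$$

whereas that of Ref. [1] is at least of first order in $p_0$. Appendix D proves the upper bound. For the lower bound, use the second form of Theorem 3 if $N|\chi|\le p_0^{-2/5}$. Otherwise Eq. (2) gives $p_X\ge p_0^{4/5}/\sqrt{2\pi}$, and the first form applies.

## V. Conclusion

The spin-flip floor of Ref. [1] can be removed without changing the form of its teleportation cycle. Spacing the Hamming weights of the code and weakening the pulse turns flips into correctable dephasing. In the same error model this yields more than three further orders of magnitude, at the cost of many more ions and an off-line preparation step.

A single uniform pulse nevertheless has no threshold. Its optimal error is $\exp[-\Theta(\Lambda)]$ in the two regimes of Theorem 2. A gap between our bounds remains when $p_Z$ tends to zero more slowly than every power of $p_X$. We have not optimised the constants in Theorems 2 and 3. Nor do we claim a lower ion count than codes operated with addressed gates, which are not subject to Theorem 3.

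## Appendix A: Flips during the centre-of-mass pulse

For a computational basis state and a fixed record of jumps, the weight is a function $w(t)=W+\Delta(t)$. The mode evolves under

$$H=f\,w(t)\,(ae^{-i\delta t}+a^\dagger e^{i\delta t}),$$

with $|\delta|\tau=2\pi$ and $f^2\propto1/N$. A constant offset in the force adds only a known collective rotation. The Magnus series ends at second order [14]. It gives a displacement $-if\int_0^\tau w(t)e^{i\delta t}dt$ and a phase

$$\Phi=f^2\int_0^\tau\!dt\int_0^t\!dt'\,w(t)w(t')\sin\delta(t-t').$$

The constant $W$ drops out of the displacement, so for a given record the motion factors out. Since $\int_0^\tau\sin(\delta|t-t'|)\,dt'=2(1-\cos\delta t)/\delta$,

$$\Phi=\tfrac12\chi W^2+\chi\bar\Delta W+\text{const},\qquad \chi=2f^2\tau/\delta.$$

This proves Eq. (3), and $|\chi|=f^2\tau^2/\pi$ gives Eq. (2). The calculation holds for any splitting of $w(t)$ into a constant and a remainder. Related expressions appear in Ref. [12].

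## Appendix B: Proof of Theorem 1

Between preparation and readout, all operations and errors map computational basis states to computational basis states, up to amplitudes. A cluster whose outcome is not used may therefore be measured in that basis at the start, without changing the statistics of the others.

Only registers $M,M-2,\dots$ enter the reported bit. Measure all the other registers in this way. Each of their non-defective clusters then has a nominal value 0 or 1, taken at the moment named in property 1. Let $K_r$ be the sum of the nominal values in register $r$, with $K_0=K_{M+1}=0$.

Suppose that $m_r\equiv K_{r-1}+K_{r+1}\pmod2$ for every register used. For an $\overline X$ eigenstate, the input bit is to be added to the right side at $r=1$. The reported sum then telescopes to the input bit. It remains to bound the probability that one of these relations fails.

Fix $r$, and assume that registers $r-1$, $r$ and $r+1$ contain no defective cluster. Count every damaged cluster of register $r$ as a wrong vote, and measure it in the computational basis too. Let $\bar\Delta_r$ be the weighted average (3), over pulse $r$, of the actual weight minus the nominal weight.

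For later use, take pulse angles $(-1)^r\lambda/g^2$; here $\lambda=\pi$. The terms in $K_r^2$ cancel between pulses $r-1$ and $r$. The remaining phase that depends on the intact clusters is

$$(-1)^r\lambda K_r\Big[K_{r+1}-K_{r-1}+\frac{\bar\Delta_r-\bar\Delta_{r-1}}g\Big]. \tag{B1}$$

A cluster of a neighbouring register contributes at most its damage to one of the two averages. A cluster of register $r$ contributes at most its damage to their difference. Hence $|\bar\Delta_r-\bar\Delta_{r-1}|\le d$, the total damage of the three registers, which proves Eq. (5).

The phase (B1) is linear in $K_r$, so the intact clusters vote independently. If $x=x_d>0$, each is wrong with probability at most $q=(1-x)/2$. Suppose that $j\le d$ clusters of register $r$ are damaged, and put $m=(n+1)/2$. Using $\binom ki\le2^k\sqrt{2/\pi k}$ and summing a geometric series, the majority is wrong with probability at most

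$$\sum_{i\ge m-j}\binom{n-j}{i}q^i(1-q)^{n-j-i}
\le\frac{(1-x)^{-j}(1-x^2)^m}{x\sqrt{2\pi(n-j)}}.$$

The failure probability is thus at most $(1-x_d)^{-j}B_d$. This also holds trivially when $x_d=0$.

By property 2 and the multinomial theorem, register $r$ has damage $a$ and its neighbours have total damage $d-a$ with probability at most

$$\frac{\nu^a}{a!}\,\frac{(2\nu)^{d-a}}{(d-a)!}.$$

Since $j\le a$, summing over $a$ and $d$ gives the series in Eq. (6).

After $L$ teleportations the two bases are read at $M=L+1$ and $M=L+2$. Together they use $L+2$ majority votes and at most $2n(L+2)$ clusters. A union bound over wrong majorities and defective clusters completes the proof. ∎

## Appendix C: Preparing the clusters

### 1. Procedure

Take $g\ge4$ even. The pulse $U_\pi$ equals 1 on even weights and $i$ on odd weights, so

$$U_\pi|+\rangle^{\otimes g}=\tfrac{1+i}2|+\rangle^{\otimes g}+\tfrac{1-i}2|-\rangle^{\otimes g}.$$

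A collective rotation turns this into a GHZ state [15]. We call these operations the *first step*.

The rotation converts earlier phase errors into flips, so we verify the state by parity checks, following Shor [16]. Regard the ions as a ring. To check a bond, apply $U_\pi$ to its two ions and a helper in $|+\rangle$, and measure the helper in the $Y$ basis. This reveals the parity of the pair and acts trivially on an even pair. A *round* checks all $g$ bonds in two layers. A cluster is accepted if every check reports even parity, and is otherwise prepared again.

The operators $Z_iZ_j$ commute with the later pulses and with the vote, and flips only change their signs. We may therefore treat their values, the *pattern*, as classical from the start of the checks. An odd bond is a *wall*. An accepted cluster is declared defective if it has a wall at all times during the checks.

Call a check *faulty* if its helper has any error, or if one of its two ions flips during it or earlier in the same round. Let $\mu$ bound the probability of this. A wall present at the start of a round is missed only if its check is faulty. Checks on disjoint bonds are faulty independently.

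### 2. Parameters for Table I

We use two rounds, and take the damage to be the number of flips after the checks begin. Write $p_3=\sqrt{3/2}\times10^{-5}$. The estimates below hold for $g\le20$ and $n\le4g$.

*Acceptance.* The first step contains an error with probability at most $\beta=g(g+8)\times10^{-4}$. For a check, we add preparation, two rotations, area noise, detection and six scattering terms:

$$(5+2+3+5)\times10^{-4}+6p_3<\mu=1.6\times10^{-3}.$$

A cluster is accepted with probability at least $\alpha=1-\beta-2g\mu$. For $g=10,14,20$ this equals $0.95$, $0.9244$ and $0.88$.

*Defects.* Suppose a round starts with a wall. Unless exactly one ion disagrees with the rest, there are walls on two disjoint bonds, and both are missed with probability at most $\mu^2$. If exactly one ion disagrees and it does not flip, its two checks must again have independent faults. If it does flip, a wall can persist throughout only if another ion also flips, which has probability at most $4gp_3^2$. Hence

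$$\rho\le\beta(\mu^2+4gp_3^2)^2/\alpha<5\times10^{-13}.$$

*Damage.* Conditioning on acceptance multiplies the probability of $k\ge1$ flips during the checks by at most $1/\alpha\le\alpha^{-k}$. Later flips are independent and Poissonian. Property 2 therefore holds with

$$\nu=gn\Big[\frac{4p_3}{\alpha}+2\sqrt{n/g}\times10^{-5}+\frac T{2\eta}\Big].$$

*Votes.* An intact cluster has no wall after the first step, an event of probability at least $1-\beta$. Given this event, a flip occurred in the first pulse with probability at most

$$\frac{g\sqrt{g/2}\times10^{-5}}{1-\beta}<3.4g\times10^{-5}<s=10^{-3}.$$

In that case we count the vote as wrong. Otherwise the cluster is a GHZ state with a possible sign error.

Per ion and in units of $10^{-4}$, the sign errors total at most 1.1 from the first step, 12.5 from the checks, 0.4 from Rayleigh scattering in the teleportation pulses, and 6 from readout. The first-step figure is small because phase errors before the rotation create a wall unless they cancel or affect all $g$ ions. Including area noise and storage, property 3 holds with

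$$v=e^{-gT}\big(1-4.1\times10^{-3}g-8\times10^{-4}n\big).$$

Table I rounds $v$ down and $\nu$ up. To two figures, the terms of Eq. (6) are as follows.

| $g$ | Unit | Terms $d=0,1,2,\dots$ | Remainder, including $2n\rho$ |
|---|---|---|---|
| 10 | $10^{-8}$ | 7.2, 11, 45, 43, 7.6 | 0.3 |
| 14 | $10^{-9}$ | 9.5, 8.6, 20, 38, 31, 8.5 | 1.0 |
| 20 | $10^{-10}$ | 5.5, 5.4, 7.8, 14, 24, 27, 18, 6.0 | 1.7 |

### 3. Large clusters

For Theorem 2(b), use $R=\lceil\kappa\rceil$ rounds and $g\le a/p_Z$, with $a$ a small constant. Now define the damage $d$ to include all flips the cluster ever suffers. For a defective cluster, add the size $k\le g/2$ of its minority at the start of the checks, and take the majority as its nominal value, breaking ties arbitrarily.

With this definition, the bound following Eq. (B1) holds for every cluster. A cluster with $d=0$ is a GHZ state with a possible sign error. For small $a$, both the acceptance probability and the visibility $v$ exceed $1/2$. We claim that accepted clusters satisfy

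$$\mathbb E\,(4/3)^d\le e^{O(gp_X)}. \tag{C1}$$

Weighting each flip by $4/3$ is equivalent to raising the flip rates by that factor and multiplying by $e^{O(gp_X)}$. With the raised rates we still have $\mu=O(p_Z)$, so we may assume $g\mu\le1/2$.

The first step and its noise are permutation symmetric. A minority of size $k\ge1$ is therefore a uniformly random subset. At most $\binom gj\binom{k-1}{j-1}$ such subsets consist of $j$ runs on the ring. Each has $2j$ walls, of which at least $j$ lie in one layer. The first round is thus passed with probability at most

$$\binom gk^{-1}\sum_{j\ge1}(g\mu)^j\binom{k-1}{j-1}\le2\mu\,(3/4)^{k-1}.$$

Here we used $\binom gk=\prod_{i<k}\frac{g-i}{k-i}\ge2^{k-1}g/2$.

A cluster that keeps a wall passes each further round with probability at most $\mu$. Defective clusters therefore contribute at most $\frac83\mu^Re^{O(gp_X)}$ to the unconditioned moment. Dividing by the acceptance probability gives $\mathbb E(4/3)^d-1=O(gp_X+\mu^R)$. Since $\mu^R=O(p_X)$, this proves Eq. (C1).

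## Appendix D: Proof of Theorem 2

For part (a), take $g=1$. Clusters are then ions in $|+\rangle$, the damage is the number of flips, and Eq. (C1) is immediate. For part (b), take the largest even $g\le a/p_Z$ and use Appendix C3. In both cases $v$ is bounded below by a positive constant. We may assume that $p_X$ in (a), or $p_Z$ in (b), is small, since otherwise the claim follows by enlarging $C$.

The idea is to space the weights by a further factor $h$, by measuring $K$ modulo $h$. As in Refs. [5,7], we use modular measurements with cat-state meters. We combine $h$ meters so that no single one needs to be reliable.

### 1. Construction

For constants $b$ and $D$ fixed below, set $h=\lfloor b/\sqrt{gp_X}\rfloor$. Let $n_1$ be the least odd integer with $n_1\ge Dgh^2$. Register $r$ has $n=hn_1$ clusters. It comes with meter blocks $A_{r,i}$ and $B_{r,i}$ for $i=1,\dots,h$, each of $n_1$ clusters. In part (b), clusters are made in parallel with a fourfold surplus, which falls short with probability $e^{-\Omega(n)}$.

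A *link* of strength $\lambda$ between two sets of clusters is a pulse $\chi=\lambda/g^2$ on their union, followed by pulses $-\chi$ on each set. As in Eq. (B1), it rotates every intact cluster of one set by $\lambda$ times the nominal value $K$ of the other. The error in this angle is at most $\lambda/g$ times the total damage of the two sets.

To prepare register $r$:

1. Link it to $\bigcup_iA_{r,i}$ with strength $2\pi/h^2$.
2. Link each $A_{r,i}$ to $B_{r,i}$ with strength $2\pi/h$.
3. Measure the phase of every meter block.

The teleportation pulses have $\chi=(-1)^r\pi/(gh)^2$. A phase measurement of the old register replaces the majority vote.

To measure the phase of a block, read half of its clusters in the $X$ basis. Read the ions of the other half at azimuth $\pi/2g$. For clusters rotated by $\phi$, the mean votes are $v\cos\phi$ and $v\sin\phi$. The estimate $\hat\phi$ is the polar angle of the two empirical means.

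### 2. Decoding

For a register $r\in\{M,M-2,\dots\}$, we use the outcomes of $r$, of the $B_{r,i}$ and of the $A_{r\pm1,i}$. These are coupled only to blocks whose outcomes are never used. We measure the latter in the computational basis, as in Appendix B. Modulo $2\pi$, and with $r'=r\pm1$, the ideal phases are

$$\begin{aligned}
\phi(B_{r,i})&=\tfrac{2\pi}hK(A_{r,i}),\\
\phi(A_{r',i})&=\tfrac{2\pi}{h^2}K_{r'}+\tfrac{2\pi}hK(B_{r',i}),\\
\phi(r)&=\tfrac{(-1)^r\pi}{h^2}(K_{r+1}-K_{r-1})+\tfrac{2\pi}{h^2}\sum_iK(A_{r,i}).
\end{aligned}$$

Let $d$ be the total damage of the three registers and their meters. For each block, let $\xi$ be the fluctuation of the two empirical means due to its intact clusters. The error in $\hat\phi$ is at most the error from the pulses, plus $O(|\xi|)$, plus a constant times the fraction of damaged clusters.

Suppose that, for a small constant $\epsilon$,

$$d\le\epsilon gh,\qquad \sum_{\text{meters used}}|\xi|\le\epsilon,\qquad |\xi_r|\le\epsilon/h. \tag{D1}$$

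The phase errors of the meters, of which there are at most $3h$, then sum to $O(d/gh+\epsilon)=O(\epsilon)$. The error in $\hat\phi(r)$ is $O(d/gh^2+\epsilon/h)=O(\epsilon/h)$.

Each number $h^2\hat\phi(A_{r',i})/2\pi$ estimates $K_{r'}$ modulo $h$. Let $w_{r'}\in[0,h)$ minimise the sum of circular distances to these $h$ estimates. By the triangle inequality, its error is at most twice their mean error, and so is $O(\epsilon h)$. Thus

$$K_{r'}=w_{r'}+hz_{r'}+O(\epsilon h),$$

where $z_{r'}$ is the integer nearest to $(K_{r'}-w_{r'})/h$. For an empty register we set $w=z=0$. It follows that, modulo $2\pi/h$,

$$\hat\phi(r)-\frac1h\sum_i\hat\phi(B_{r,i})-\frac{(-1)^r\pi}{h^2}(w_{r+1}-w_{r-1})
=\frac\pi h\big[z_{r+1}+z_{r-1}+O(\epsilon)\big].$$

The decoder knows the left side. It multiplies this by $h/\pi$, rounds to an integer, and calls the parity $m_r$. For small $\epsilon$ we obtain $m_r\equiv z_{r+1}+z_{r-1}\pmod 2$, and the reported sum telescopes as before.

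### 3. Failure probability

Condition on the damage record and the computational-basis measurements. The fluctuations $\xi$ are then independent. For a block of $n'$ clusters, Hoeffding's inequality gives $\Pr[|\xi|>x]\le4e^{-n'x^2/12}$, and hence $\mathbb E\,e^{n'|\xi|^2/24}\le5$.

If the second condition in (D1) fails, then $\sum|\xi|^2>\epsilon^2/3h$. By Markov's inequality, this has probability at most $5^{3h}e^{-D\epsilon^2gh/72}$. The third condition fails with probability at most $4e^{-D\epsilon^2gh/12}$. Both are below $e^{-gh}$ for large $D$.

There are $O(Dgh^3)$ clusters involved, so Eq. (C1) gives

$$\Pr[d>\epsilon gh]\le\exp\big[O(Dg^2h^3p_X)-\epsilon gh\ln\tfrac43\big].$$

Since $gh^2p_X\le b^2$, this is $e^{-\Omega(gh)}$ for small $b$. We fix the constants in the order $\epsilon$, $D$, $b$, $a$, with $a\le b^2$ so that $h\ge1$.

It remains to specify register 1, which has no meters and $w_1=0$. Its logical state $|\bar z\rangle$ is the normalised projection of the product of GHZ states onto $K\equiv zh\pmod{2h}$. The two projections have equal norm, because $K\mapsto n-K$ exchanges them. A $\overline Z$ eigenstate is covered by the argument above.

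An $\overline X$ eigenstate with bit $m$ is an equal superposition of the $h$ product states with angles $\pi m/h+2\pi j/h$. The argument above decodes each of these to $m$. By Cauchy–Schwarz, the density operator of the superposition is at most $1/\omega$ times their uniform mixture, where

$$\omega=\Pr[\mathrm{Bin}(n,\tfrac12)\equiv0\bmod h]\ge\frac{1-(h-1)\cos^n(\pi/h)}h\ge\frac1{2h}.$$

A union bound now gives $P\le O(h)e^{-\Omega(gh)}\le Ce^{-cgh}$. Since $gh=\Omega(\sqrt{g/p_X})$, both parts follow. ∎

For $g=1$, every pulse in this construction has $N|\chi|=O(h)$, so Eq. (2) gives $p_X=O(p_0\sqrt h)$. The only constraint on $h$ was $h^2p_X\le b^2$. We may therefore take $h=\Theta(p_0^{-2/5})$, which proves the upper bound in Eq. (8).

## Appendix E: Proof of Theorem 3

Call a channel *separable* if it has Kraus operators that factor between the two registers. We show that the noisy pulse has the form

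$$\mathcal N=\zeta\,\mathcal S'+(1-\zeta)\mathcal R,\qquad \tfrac12\|\mathcal S'-\mathcal S\|_\diamond\le\tfrac1{25}, \tag{E1}$$

where all the maps are channels and $\mathcal S$ is separable.

This implies the theorem. If $\mathcal S$ is used in some cycle, the later state depends on the input only through a classical record made before the basis is announced. Write the corresponding measurement as $\{p_y(1+\mathbf n_y\cdot\boldsymbol\sigma)\}$, with $\sum_y p_y=1$ and $|\mathbf n_y|\le1$. Then

$$Q\ge1-\tfrac12\sum_yp_y\big(|n_{y,x}|+|n_{y,z}|\big)\ge1-1/\sqrt2.$$

Replacing $\mathcal S$ by $\mathcal S'$ in that cycle changes $Q$ by at most $2/25$, which leaves $Q>1/5$. At least one of $L$ cycles uses $\mathcal S'$ with probability $1-(1-\zeta)^L$, and Eq. (7) follows.

### 1. Random rotations that make the pulse separable

We use the measurement-and-feedback simulation of an interaction due to Kafri, Taylor and Milburn [17]. Let $W=W_1+W_2$ and $\psi(x)=(2\pi\sigma^2)^{-1/4}e^{-x^2/4\sigma^2}$. The operators

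$$\psi(x-W_1)\,\psi(y-W_2)\,e^{i\chi(x+y)W},\qquad x,y\in\mathbb R,$$

define a separable channel. Gaussian integration shows that it multiplies a matrix element between weights $(w_1,w_2)$ and $(w_1',w_2')$, with totals $w$ and $w'$, by

$$\exp\Big[\frac{i\chi(w^2-w'^2)}2-\frac{(w_1-w_1')^2+(w_2-w_2')^2}{8\sigma^2}-\chi^2\sigma^2(w-w')^2\Big].$$

The same factor results from the random unitary

$$V=U_\chi\,e^{i(\alpha W_1+\beta W_2+\chi SW)},$$

where $\alpha,\beta,S$ are independent centred Gaussians with variances $1/4\sigma^2$, $1/4\sigma^2$ and $2\sigma^2$. This random unitary is therefore a separable channel. Adding further independent random angles preserves separability.

### 2. The rotations contained in the noise

Dephasing with probability $p_Z$ equals an independent Gaussian $Z$ rotation of each ion, with variance $-2\ln(1-2p_Z)\ge p_Z$. The covariance matrix within a register remains positive semidefinite if $p_Z/N$ is subtracted from every entry. The noise thus contains independent common angles $\alpha$ and $\beta$ of variance $p_Z/N$. The remainder is an independent random product unitary.

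A single flip at time $t$ contributes $\pm u$ to $\bar\Delta$, where

$$u=\frac1\tau\int_t^\tau\Big(1-\cos\frac{2\pi t'}\tau\Big)dt'.$$

For uniform $t$, the density of $u$ on $[0,1]$ is at least $1/2$. Since $p_Xe^{-p_X}/2\ge p_X/3$, we may *mark* each ion independently with probability $p_X/3$, in such a way that a marked ion flips exactly once with $u$ uniform.

If $k$ ions are marked, $S=\sum\pm(u_j-\frac12)$ is a sum of $k$ independent uniform variables on $[-\frac12,\frac12]$, whatever the signs. By Eq. (3), for a given marked set the noisy pulse is the random unitary $V$ followed by a separable channel.

It now suffices to find a component of weight $e^{-O(\Lambda)}$ in the law of $(\alpha,\beta,S)$ that is close to a law making $V$ separable. Let $m=Np_X/3$ be the mean number of marked ions, and choose

$$\sigma^2=\frac N{4\Lambda p_Z}=\frac34m\Lambda\le\frac N4.$$

### 3. Comparing the distributions

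*The angles $\alpha$ and $\beta$.* The required variance is $\Lambda$ times the actual one. Take the centred disc that carries probability $49/50$ under the required law. On this disc the actual density is at least $50^{-\Lambda}$ times the required density.

*The sum $S$.* Put $\ell=\max(\sqrt k,50\sigma)$, and suppose that

$$k\ge k_0=\lceil\max(144,\,600\sigma,\,m/2)\rceil.$$

Then $k\ge12\ell$ and $\ell^2/k=O(\Lambda)$.

Tilt each summand $y$ to the density $1+2\gamma y$, with $\gamma=6(\ell+\sqrt k)/k\le1$. The tilted sum has mean $\ell+\sqrt k$ and variance at most $k/12$. By Chebyshev's inequality, it lies in $[\ell,\ell+2\sqrt k]$ with probability at least $11/12$.

The likelihood ratio has second moment $(1+\gamma^2/3)^k\le e^{48\ell^2/k}$. By Cauchy–Schwarz, the actual probability of that interval is at least $0.84\,e^{-48\ell^2/k}$. The density of $S$ is symmetric and unimodal, and $\sqrt k\le\ell$. On $[-\ell,\ell]$ it is therefore at least $e^{-O(\Lambda)}$ times the uniform density $1/2\ell$.

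Adding a Gaussian of variance $2\sigma^2$ to this uniform variable changes its law by at most $\sqrt2\sigma/2\ell<1/50$ in total variation.

*The number of marked ions.* Assume $k_0\le N$. If the maximum defining $k_0$ is $m/2$, then $m\ge288$ and Chebyshev's inequality gives $\Pr[k\ge k_0]\ge1/2$.

Otherwise, form $k_0$ disjoint groups of at least $N/2k_0$ ions. Each contains a marked ion with probability at least $1-e^{-m/2k_0}\ge m/4k_0$, so

$$\Pr[k\ge k_0]\ge\exp[-k_0\ln(4k_0/m)].$$

If the maximum is 144, then $k_0\ln(4k_0/m)=O(\ln(1/p_X))=O(\Lambda)$. If it is $600\sigma$, the same quantity is at most $4k_0^2/m=O(\Lambda)$.

Define $\mathcal S'$ by conditioning on $k\ge k_0$, drawing $(\alpha,\beta)$ from the required law restricted to the disc, and drawing $S$ uniformly from $[-\ell,\ell]$. The three estimates show that $\mathcal N$ contains $\mathcal S'$ with weight $e^{-O(\Lambda)}$. Removing the restriction to the disc and adding the Gaussian to $S$ gives a separable channel within distance $1/25$. This proves Eq. (E1) when $k_0\le N$.

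If $k_0>N$, then $\sigma^2\le N/4$ forces $N<9\times10^4$. All ions are completely dephased with probability $(2p_Z)^N\ge e^{-O(\Lambda)}$, since $\Lambda\ge1/p_Z$. In that event the pulse is separable, so Eq. (E1) holds again.

For the second form of the theorem, take $\sigma^2=1/|\chi|$ in Appendix E1. The covariance of the total angles of the two registers is then at most $5|\chi|$ times the identity. Independent $\alpha$ and $\beta$ of variance at least $5|\chi|$ therefore suffice for separability, without any flips. The disc estimate, with $\Lambda$ replaced by $\max(1,5N|\chi|/p_Z)$, gives the stated weight. ∎
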